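\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crlr}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}[1]{\langle #1\rangle}

\begin{document}

\title[A converse to the $L^p$-theory with VMO coefficients]{A converse to the $\boldsymbol{L^p}$-theory of elliptic equations with VMO and partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the weakest bi-Lipschitz invariant condition on the coefficients of a divergence form elliptic equation under which the gradient of the weak solution satisfies $L^p$-estimates for all $p$. For a bounded measurable elliptic matrix $A$, these estimates hold for every bi-Lipschitz rearrangement $A\circ g$ if and only if, for each $\eps>0$, the number of scales at which the mean oscillation of $A$ exceeds $\eps$ has uniformly bounded exponential moments of all orders. A corresponding converse is proved for coefficients which are merely measurable in one variable. The sufficiency is obtained up to the boundary of nonsmooth domains, for layers of variable direction and for all Muckenhoupt weights.
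\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The subject of this paper is the amount of regularity that the coefficients of an elliptic equation must have in order to support a Calder\'on--Zygmund theory. We consider the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
\dv\big(A(x)Du\big)=\dv F & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\R^n$, $n\ge2$. Given $0<\nu\le L$, a \emph{coefficient} is a measurable map $A$ from $\R^n$ into the compact convex set
$$
\M=\{a\in\R^{n\times n}\colon\ |a|\le L,\ a\xi\cdot\xi\ge\nu|\xi|^2\text{ for all }\xi\in\R^n\}.
$$
No symmetry is assumed. For $F\in L^2$ there is a unique weak solution $u\in H^1_0(\Omega)$, and
\begin{equation}\label{est}
\int_\Omega|Du|^p\,w\;dx\le C\int_\Omega|F|^p\,w\;dx
\end{equation}
holds with $p=2$ and $w=1$. Meyers \cite{Me} showed that \eqref{est} persists for $p$ close to $2$ and may fail for large $p$. One therefore asks for the weakest assumptions under which it holds for every $p\in(1,\infty)$. This is the problem that motivates the work of Byun and Palagachev \cite{BP}.

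Many sufficient conditions are known. Vanishing mean oscillation (VMO) is enough \cite{Di,IS,AQ}, and for a given $p$ so is a small BMO seminorm, even in Reifenberg flat domains \cite{BW1}. The coefficients may also be merely measurable in one direction, as happens in laminated materials \cite{CKV,LN}, provided that their mean oscillation in the other directions is small \cite{KK,Kr,DK1,BW2}. For this class \eqref{est} is proved in \cite{BP} for $p>2$ and $w\in A_{p/2}$. Weights in $A_p$ are treated in \cite{DK3,AMP}. Recently Lan \cite{La} used exponential integrability of the oscillation accumulated over the scales to get estimates which are uniform on bounded sets of critical Sobolev spaces.

The negative results are of another kind. They consist of particular coefficients with singular solutions, see \cite{Me,Fa,DK2} for instance. To our knowledge, no condition of VMO type has been deduced from the validity of the estimates. Indeed, an individual coefficient may satisfy \eqref{est} because of the special geometry of its oscillations, as laminates and periodic media \cite{AL} do. Regularity conditions such as continuity, $W^{1,n}$ or VMO do not see this geometry, since they pass from $A$ to $A\circ g$ whenever $g$ is bi-Lipschitz. Note that $A\circ g$ describes the same materials in a deformed arrangement. It is not the coefficient obtained by changing variables in the equation.

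We prove that among all conditions with this invariance there is a weakest one which implies the estimates, and we identify it (Theorem~\ref{thmA}). It says that $A$ is VMO apart from an exceptional set of scales, whose counting function has all exponential moments. Theorem~\ref{thmB} is the corresponding converse for coefficients measurable in one fixed direction. Theorem~\ref{thmC} shows that such exceptional scales can be admitted in the hypotheses of \cite{BP}, on the boundary as well as on the coefficients.

The sufficiency follows the approximation method of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}. Most of the work lies in the necessity, where a singular solution must be made out of oscillations about which nothing is known except their size. We follow $n$ solutions at once and keep track of the determinant of their gradients. We show that any two distinct elliptic matrices can be arranged so as to increase this determinant, and that any oscillation can be deformed into such an arrangement with bounded distortion. The deformations are placed along a tree of balls. A John--Nirenberg type inequality shows that what is lost between two generations of the tree is controlled by the measure of the next generation, however many scales lie in between.

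The plan of the paper is the following. Section~\ref{sec2} contains the definitions and the statements. Section~\ref{sec3} treats a limiting problem with one inclusion, and Section~\ref{sec4} compares general solutions with it. The deformations are built in Section~\ref{sec5}. The necessity is proved in Section~\ref{sec6} and the weighted estimates in Section~\ref{sec7}.

\section{Main results}\label{sec2}

We use the following notation.
\begin{enumerate}
\item $B(x,r)$ is an open ball, $B_r=B(0,r)$, and $tB$ is the concentric dilate of $B$. A number is \emph{dyadic} if it equals $2^{-j}$ with an integer $j\ge0$.
\item $\|f\|_{p,E}=(\fint_E|f|^p\,dx)^{1/p}$. For a matrix $P$, $|P|$ is the operator norm and $\dt P=|\det P|^{1/n}$. Thus $1-|P-I|\le\dt P\le|P|$.
\item The mean oscillation and the mean oscillation in $x'=(x_1,\dots,x_{n-1})$ are
$$
\omega_A(B)=\fint_B\fint_B|A(y)-A(z)|\,dy\,dz,\qquad
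\omega'_b(B)=\inf_{\bar b}\fint_B|b(y)-\bar b(y_n)|\,dy.
$$
For $B=B(x,r)$ we write $\omega_A(x,r)$ and $\omega'_b(x,r)$.
\item Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\nu,L$.
\end{enumerate}
If $B'\subset B$, then
\begin{equation}\label{mono}
\omega_A(B')\le(|B|/|B'|)^2\,\omega_A(B),\qquad \omega'_b(B')\le(|B|/|B'|)\,\omega'_b(B).
\end{equation}

\begin{defin}\label{defess}
For a Borel function $\omega(x,r)\ge0$, let $N_\eps(x,r)$ be the number of dyadic $s<r$ with $\omega(x,s)>\eps$. We call $\omega$ \emph{essentially vanishing} if
\begin{equation}\label{expo}
\sup_{z\in G}\ \sup_{r\ \mathrm{dyadic}}\ \fint_{B(z,r)}e^{\gamma N_\eps(x,r)}\,dx<\infty
\end{equation}
for all $\eps,\gamma>0$ and all bounded $G\subset\R^n$. We say that $A$ is \emph{essentially VMO} if $\omega_A$ is essentially vanishing, and that $b$ is \emph{essentially VMO in $x'$} if $\omega'_b$ is.
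\end{defin}

\begin{rem}\label{remess}\em
1. If $A\in\mathrm{VMO}$, then $N_\eps$ is bounded. Condition \eqref{expo} is strictly weaker, and it does not force the oscillation to be small at small scales. For example, let $b(x)=\sum_{j\ge1}\psi(2^{j^2}x)$ with $0\ne\psi\in C_c^\infty(\{1<|x|<2\})$. Then $N_\eps(x,r)\le C_\eps\big(1+\sqrt{\log_+(r/|x|)}\big)$, so \eqref{expo} holds. The condition resembles the description of the closure of $L^\infty$ in BMO by Garnett and Jones \cite{GJ}.

\medskip

2. If $g\colon\R^n\to\R^n$ is bi-Lipschitz, then $\omega_{A\circ g}(x,r)\le K\omega_A(g(x),Kr)$ up to a constant factor, for a suitable power of two $K$. Hence essential VMO is invariant under $g$. Call $g$ \emph{layer-preserving} if its last component depends only on $x_n$. In the same way, essential VMO in $x'$ is invariant under layer-preserving bi-Lipschitz maps.
\end{rem}

\begin{defin}
We call $A$ a \emph{Calder\'on--Zygmund coefficient} if, for every ball $\Omega$, every $p\in(2,\infty)$ and every $F\in L^p(\Omega)$, the solution of \eqref{dir} satisfies $Du\in L^p_{\mathrm{loc}}(\Omega)$.
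\end{defin}

Recall that $w\in A_p$ means $[w]_p=\sup_B(\fint_Bw)(\fint_Bw^{-1/(p-1)})^{p-1}<\infty$. Estimate \eqref{est} is always understood for $F\in L^2(\Omega)$. The following theorem is our main result.

\begin{thm}\label{thmA}
For a coefficient $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is essentially VMO.
\item[(ii)] For every bi-Lipschitz $g\colon\R^n\to\R^n$, the coefficient $A\circ g$ satisfies \eqref{est} in every bounded $C^1$ domain, for all $p\in(1,\infty)$ and all $w\in A_p$.
\item[(iii)] For every bi-Lipschitz $g\colon\R^n\to\R^n$, $A\circ g$ is a Calder\'on--Zygmund coefficient.
\end{enumerate}
If {\rm(i)} fails, then {\rm(iii)} fails for a map $g$ which is smooth except at one point and equals the identity outside an arbitrarily small ball.
\end{thm}

The second result allows arbitrary dependence on $x_n$.

\begin{thm}\label{thmB}
For a real function $b\in L^\infty(\R^n)$ the following are equivalent.
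\begin{enumerate}
\item[(i)] $b$ is essentially VMO in $x'$.
\item[(ii)] $\Phi(b\circ g_1,\dots,b\circ g_m)$ is a Calder\'on--Zygmund coefficient for all $m,\nu,L$, all continuous $\Phi\colon\R^m\to\M$ and all layer-preserving bi-Lipschitz maps $g_1,\dots,g_m$.
\end{enumerate}
If {\rm(i)} fails, then for every small $\sigma>0$ assertion {\rm(ii)} fails for a coefficient of the form $I+\sigma|b\circ g_1-b\circ g_2|\,e_1\otimes e_1$.
\end{thm}

In particular, let a closed unital subalgebra of $L^\infty$ be invariant under layer-preserving bi-Lipschitz maps, and let all elliptic matrices with entries in it be Calder\'on--Zygmund coefficients. Then its elements are essentially VMO in $x'$.

We prove the sufficiency in a wider setting. For $B=B(x,r)$, let $\Theta(x,r)$ be the infimum of the $\delta>0$ for which there are a unit vector $e$, a number $h\in\R$ and a measurable $\bar a\colon\R\to\M$ with
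\begin{gather*}
B\cap\{y\cdot e>h+\delta r\}\subset B\cap\Omega\subset\{y\cdot e>h-\delta r\},\\
\int_{B\cap\Omega}|A(y)-\bar a(y\cdot e)|\,dy\le\delta|B|.
\end{gather*}
The hyperplane is allowed to miss $B$.

\begin{thm}\label{thmC}
Let $\Omega$ be a bounded open set with $|B\setminus\Omega|\ge K_\Omega|B|$ for all balls centered on $\partial\Omega$, where $K_\Omega>0$. Let $p\in(1,\infty)$ and $w\in A_p$. There are $\delta,\gamma>0$, depending only on $n,\nu,L,K_\Omega,p,[w]_p$, such that \eqref{est} holds whenever \eqref{expo} is true for $\omega=\Theta$, $\eps=\delta$, this $\gamma$ and $G=\R^n$.
\end{thm}

The hypothesis of \cite{BP} makes $\Theta(x,r)$ small for all small $r$, so it corresponds to a bounded $N_\delta$. We do not claim a converse for the boundary or for layers of variable direction.

\section{Correctors for a limiting problem}\label{sec3}

We work with row vectors $U=(u_1,\dots,u_n)$, and $DU$ is the matrix with columns $Du_j$. We call $U$ a \emph{solution for $A$} if $\dv(ADu_j)=0$ for all $j$.

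Let $\ba$ be a coefficient equal to a constant $a\in\M$ outside $B_1$. By the Lax--Milgram lemma there is a solution $W=x+\varphi$ for $\ba$ in $\R^n$ with $D\varphi\in L^2(\R^n)$. It is unique up to constants, and $\|D\varphi\|_{L^2}\le C$. We call $W$ the \emph{corrector} of $\ba$. If $\dv(aD\Gamma)=\delta_0$ defines the fundamental solution, we may take $\varphi=-\Gamma*\dv((\ba-a)DW)$. Hence
\begin{equation}\label{decay}
|\varphi(x)|+|x||D\varphi(x)|\le C|x|^{1-n}\qquad\text{for }|x|\ge2.
\end{equation}
Part (a) of the next lemma is the classical uniformity property of ellipsoids \cite{Es}.

\begin{lem}\label{lemell}
Let $a,b\in\M$, let $E\subset B_1$ be an open ellipsoid, and let $W$ be the corrector of $a+(b-a)\chi_E$.
\begin{enumerate}
\item[(a)] On $E$, $DW$ equals a constant invertible matrix $T$ with $|T^{-1}|\le C$.
\item[(b)] If $a\ne b$, then $E$ can be chosen so that $0\notin\overline E$ and $\det DW(0)>1$.
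\end{enumerate}
\end{lem}

\begin{proof}
Put $X=b-a$ and $\psi=\Gamma*\chi_E$. A smooth even Fourier multiplier of degree zero, applied to $\chi_{B_1}$, equals its spherical mean inside $B_1$ (see \cite[Lemma 2.3]{MV}). So if $E$ is a translate of $YB_1$, then $D^2\psi$ equals on $E$ the matrix
$$
S=\fint_{|\zeta|=1}\frac{\xi\otimes\xi}{a\xi\cdot\xi}\,d\zeta,\qquad \xi=(Y^{\top})^{-1}\zeta,
$$
and $|S|\le1/\nu$. For $v\in\R^n$, the function $u=(I+SX)v\cdot x-Xv\cdot D\psi$ has gradient $v$ on $E$. Also $\dv(aDu)=-\dv(\chi_EXv)$, so $u$ solves the equation with coefficient $a+X\chi_E$. If $(I+SX)v=0$, then $Du\in L^2(\R^n)$, whence $Du=0$ and $v=0$. Therefore $T=(I+SX)^{-1}$ exists and
$$
DW=I-(D^2\psi)M,\qquad M=XT.
$$
This gives (a).

For (b), it suffices to find any ellipsoid and any point $y\notin\overline E$ with $\det DW(y)>1$, since we can translate and dilate. A linear change of variables conjugates $DW$, so we may suppose that the symmetric part of $a$ is $I$. Then $D^2\Gamma(y)=c_n|y|^{-n}(I-n\hat y\otimes\hat y)$ with $\hat y=y/|y|$, and as $|y|\to\infty$
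$$
\det DW(y)=1+c_n|E||y|^{-n}\big(nM\hat y\cdot\hat y-\operatorname{tr}M\big)+O(|y|^{-n-1}).
$$
We are done unless, for every $E$, the quadratic form of $M$ is constant on the unit sphere.

Assume this is the case. Choose an orthonormal basis which diagonalizes the symmetric part of $X$, so that $X_{ji}=-X_{ij}$ for $i\ne j$. Note that $1+X_{ii}=be_i\cdot e_i>0$. Flattening $E$ in the direction $e_i$ gives $S\to e_i\otimes e_i$ and
$$
M\to X-\frac{Xe_i\otimes X^{\top}e_i}{1+X_{ii}}.
$$
The entries $(i,i)$ and $(j,j)$ of the limit agree, that is,
$$
X_{ii}=X_{jj}+X_{ii}X_{jj}+X_{ij}^2\qquad(i\ne j).
$$
Exchanging $i$ and $j$ and subtracting, we get $X_{ii}=X_{jj}$, and then $X_{ii}^2+X_{ij}^2=0$. Thus $X=0$, a contradiction.
\end{proof}

\section{Propagation of flat solutions by perturbation}\label{sec4}

\begin{defin}
A solution $U\in H^1(B)$ is \emph{$\kappa$-flat on $B$ with slope $P$} if $P$ is an invertible matrix and $\|(DU)P^{-1}-I\|_{2,B}\le\kappa$.
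\end{defin}

Replacing $U$ by $UP^{-1}$, we can always normalize a slope to be $I$.

Let $U$ be a solution for $A$ in $B$ and let $B'=tB$ with $\frac12\le t\le\frac78$. Let $V$ be the solution for another coefficient $A'$ in $B'$ with $V=U$ on $\partial B'$. The energy estimate, H\"older's inequality and the higher integrability theorem of \cite{Me} give $\theta=\theta(n,\nu,L)\in(0,\frac12]$ such that
\begin{equation}\label{comp}
\|D(U-V)\|_{2,B'}\le C\|(A-A')DU\|_{2,B'}\le C\|A-A'\|_{1,B'}^\theta\|DU\|_{2,B}.
\end{equation}
The next two lemmas hold with a common constant $C_0=C_0(n,\nu,L)\ge1$. We set $\kappa_0=1/(2C_0)$.

\begin{lem}\label{lemper}
There are $c_2>0$ and a dyadic $\rho_0\le\frac18$ with the following property. Let $B=B(z,r)$, $\kappa\le\kappa_0$ and $\omega_A(B)\le c_2\kappa^{1/\theta}$. Let $U$ be $\kappa$-flat on $B$ with slope $P$. If $|y-z|\le\frac58r$ and $\rho_0^2r\le s\le\rho_0r$, then $U$ is $\kappa$-flat on $B(y,s)$ with a slope $P'$ such that $\dt{P'}\ge(1-C_0\kappa)\dt P$.
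\end{lem}

\begin{proof}
Take $r=1$ and $P=I$. Let $H$ be the solution for the constant matrix $\fint_BA$ in $\frac78B$ with the boundary values of $U$. Since $H-x$ is a solution too, $|DH-I|+|D^2H|\le C_0\kappa$ on $\frac34B$. With $P'=DH(y)$ we have $|P'^{-1}|\le2$, and by \eqref{comp}
$$
\|DU-P'\|_{2,B(y,s)}\le C\rho_0\kappa+C\rho_0^{-n}c_2^\theta\kappa .
$$
This is at most $\kappa/2$ if first $\rho_0$ and then $c_2$ are small.
\end{proof}

\begin{lem}\label{lempas}
Let $\ba$, $a$ and $W$ be as in Section~\ref{sec3}, and let $R\ge4$, $\kappa\le\kappa_0$. Let $U$ be a solution for $A$ which is $\kappa$-flat on $B_{2R}$ with slope $I$. There is a matrix $Q$ with $|Q-I|\le C_0\kappa$ and
\begin{equation}\label{pas}
\|DU-(DW)Q\|_{L^2(B_1)}\le C\Big(R^{-1}+\|A-\ba\|_{L^1(B_1)}^\theta+R^{n/2}\|A-a\|_{L^1(B_R\setminus B_1)}^\theta\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $A'=A$ in $B_1$ and $A'=a$ elsewhere. Let $V$ and $H$ be the solutions in $B_R$ for $A'$ and for $a$, respectively, with the boundary values of $U$. By \eqref{comp}, $\|D(U-V)\|_{L^2(B_R)}$ is bounded by the last term in \eqref{pas}. The matrix $Q=DH(0)$ satisfies $|Q-I|\le C_0\kappa$, and $|DH-Q|\le C/R$ on $B_1$. The equations for $H$ and $W$ give
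$$
\dv\big(A'D(H+\varphi Q)\big)=\dv\big((A'-a)(DH-Q)+(A'-\ba)(DW)Q\big).
$$
Take $\zeta\in C_c^\infty(B_R)$ with $\zeta=1$ on $B_{R/2}$ and $|D\zeta|\le C/R$, and set $Z=V-H-\zeta\varphi Q\in H^1_0(B_R)$. By \eqref{decay}, $\|D((1-\zeta)\varphi)\|_{L^2}\le CR^{-n/2}\le C/R$. The energy estimate, together with the second inequality of \eqref{comp} for $W$, yields
$$
\|DZ\|_{L^2(B_R)}\le C\big(R^{-1}+\|A-\ba\|^\theta_{L^1(B_1)}\big).
$$
Finally, $DV-(DW)Q=DH-Q+DZ$ on $B_1$.
\end{proof}

From now on $\eta(\kappa)=c_1\kappa^{1/\theta}$, where $c_1=c_1(n,\nu,L)>0$ is sufficiently small.

\begin{crlr}\label{cortr}
There is $c_0\in(0,1)$ with the following property. Let $\kappa\le\kappa_0$ and $0<t\le\eta(\kappa)$. Suppose that, for some $a\in\M$,
$$
\omega_A(tB)\le\eta(\kappa),\qquad \int_{B\setminus tB}|A-a|\,dx\le\eta(\kappa)\,t^{2n/\theta}|B|.
$$
Then a solution which is $\kappa_0$-flat on $B$ with slope $P$ is $\kappa$-flat on $tB$ with a slope $P'$ such that $\dt{P'}\ge c_0\dt P$.
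\end{crlr}

\begin{proof}
Rescale $tB$ to $B_1$. Apply Lemma~\ref{lempas} to $UP^{-1}$, with $\ba=\fint_{B_1}A$ on $B_1$. The right-hand side of \eqref{pas} is at most $Cc_1^\theta\kappa$. By Lemma~\ref{lemell}(a) we can take $P'=TQP$.
\end{proof}

We next repeat the inclusion of Lemma~\ref{lemell}(b) at geometrically decreasing scales.

\begin{lem}\label{lemamp}
For every $\eps>0$ there are $\mu_*,\eta_*>0$ and a finite list of pairs $(E,\varrho)$, where $\varrho\in(0,1)$ and $E$ is an ellipsoid in $B_1\setminus\overline{B_\varrho}$, with the following properties. The sets $\Sigma_J=\bigcup_{m=0}^{J-1}\varrho^mE$ satisfy $16L|\Sigma_J|\le\eta(\kappa_0)|B_1|$. Given $a,b\in\M$ with $|a-b|\ge\eps$, there is a pair in the list such that, for all $J\ge1$, the conditions
$$
\|A-a-(b-a)\chi_{\Sigma_J}\|_{1,B_{\varrho^m}}\le\eta_*\qquad(0\le m<J)
$$
imply that a solution which is $\kappa_0$-flat on $B_1$ with slope $P$ is $\kappa_0$-flat on $B_{\varrho^J}$ with a slope $P'$ such that $\dt{P'}\ge\frac12\varrho^{-\mu_*J}\dt P$.
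\end{lem}

\begin{proof}
A pair which works for $(a,b)$ works for all nearby matrices with $\eta_*/2$. By compactness it is enough to consider fixed $a\ne b$.

Take $E$ and $W$ from Lemma~\ref{lemell}(b), and set $T=DW(0)$. Choose $\tau\le\kappa_0$ with $G:=(1-C_0\tau)\dt T>1$. Choose $\rho<1$ with $\overline{B_\rho}\cap\overline E=\emptyset$ and $|(DW)T^{-1}-I|\le\tau/2$ on $B_\rho$. Put $\varrho=\rho/(2R)$.

Suppose that $\|A-a-(b-a)\chi_{\Sigma_J}\|_{1,B_{2R}}\le\eta_*$ for some $J\ge1$. Since $\Sigma_J\setminus E\subset B_\varrho$, the right-hand side of \eqref{pas} is as small as we wish if first $R$ is large and then $\eta_*$ is small. Thus, for any $\kappa\le\kappa_0$, a solution which is $\kappa$-flat on $B_{2R}$ with slope $P$ is $\tau$-flat on $B_\rho$ with slope $TQP$, and $\dt{TQ}\ge(1-C_0\kappa)\dt T$.

Rescale $B_{2R}$ to $B_1$. Then $\Sigma_J\subset B_{1/(2R)}$, which gives the bound on $|\Sigma_J|$ for large $R$. Apply the preceding step $J$ times. The first step gains a factor of at least $G/2$, and each later one gains at least $G$. Define $\mu_*$ by $\varrho^{-\mu_*}=G$.
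\end{proof}

The last lemma of this section carries flat solutions through arbitrarily many scales of small oscillation.

\begin{lem}\label{lemdes}
There are $\kappa_1\in(0,2^{-n}\kappa_0]$ and $c_3\in(0,1)$ with the following property. Let $\kappa\le\kappa_1$, $\alpha\ge4\sqrt\kappa$, $p\ge\kappa^{-1/2}$ and $0<t\le\eta=\eta(\kappa)$. Let $B=B(z,r)$, and let $S\subset\frac12B$ have measure $d\,|\frac12B|>0$. To each $x\in S$ let a radius $r(x)\in[r_*,t^2r]$ be assigned, where $r_*>0$. Assume that
$$
\omega_A(B)\le\eta,\qquad\omega_A(x,s)\le\eta\quad\text{for }x\in S,\ \ r(x)/t\le s\le r/2.
$$
Then there are finitely many balls $B^i=B(x_i,r(x_i))$, $x_i\in S$, such that the balls $\hB^i=t^{-1}B^i$ are disjoint, the numbers $d_i=|S\cap\frac12B^i|/|\frac12B^i|$ are positive, and the following holds.

Let $\tA$ be any coefficient equal to $A$ on $B\setminus\bigcup_i20nB^i$, and let $U$ be a solution for $\tA$ which is $\kappa$-flat on $B$ with slope $P$. Then $U$ is $\kappa$-flat on each $\hB^i$ with a slope $P_i$, and
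\begin{equation}\label{des}
\Big(\sum_i\frac{|B^i|}{|B|}\big(d_i^\alpha\dt{P_i}\big)^p\Big)^{1/p}\ge(c_3t^n)^\alpha d^\alpha\dt P.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: choice of the balls.} The Vitali lemma gives finitely many balls $B^i$ of the stated form such that the $\frac1{10}B^i$ are disjoint and the $\frac12B^i$ cover $S$. So $\sum|B^i|\le10^n|B|$ and $\sum d_i|B^i|\ge d|B|$. With $c'=10^{-n}/2$, the indices with $d_i\le c'd$ contribute at most $d|B|/2$ to the last sum. Hence, for some integer $j\ge1$, the indices with $e^{j-1}<d_i/(c'd)\le e^j$ contribute at least $2^{-j-1}d|B|$. For these indices $\sum|B^i|\ge e^{-2j}|B|$.

Apply the Vitali lemma again to the corresponding balls $\hB^i$, and recall that the $\frac1{10}B^i$ are disjoint. We obtain a subfamily with disjoint $\hB^i$ and
\begin{equation}\label{sel}
\sum_i|B^i|\ge c\,t^ne^{-2j}|B|,\qquad d_i\ge c\,e^jd .
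\end{equation}
We keep only this subfamily. Let $s_i\le tr\le\rho_0^2r$ be the radius of $\hB^i$.

\emph{Step 2: flatness.} Let $s_i\le s\le r/2$, and suppose that $20nB^l$ meets $B(x_i,s)$. Since $20nt\le\frac14$, and $x_i\notin\hB^l$ when $l\ne i$, we have $\hB^l\subset B(x_i,3s)$. So $\tA\ne A$ on at most a fraction $(60nt)^n$ of $B(x_i,s)$, and $\omega_{\tA}(x_i,s)\le C\eta$. Similarly $\omega_{\tA}(B)\le C\eta$.

Consider nested grids of cubes of sides $\rho_0^mr/\sqrt n$, $m\ge1$. For a cube $Q$ of the $m$-th grid, let $B_Q$ be the concentric ball of radius $r_Q=\rho_0^mr$. Let $Q_i$ be the cube containing $x_i$ with $\rho_0^2r_{Q_i}<s_i\le\rho_0r_{Q_i}$, and let $\mathcal T$ consist of the $Q_i$ and their ancestors. If $Q\supset Q_i$, then $\hB^i\subset B_Q\subset B(x_i,2r_Q)$. So $\omega_{\tA}(B_Q)\le C\eta\le c_2\kappa^{1/\theta}$ for $Q\in\mathcal T$.

Starting from $B$ and using Lemma~\ref{lemper} repeatedly, we see that $U$ is $\kappa$-flat on each $B_Q$, $Q\in\mathcal T$, with a slope $P_Q$, and then on $\hB^i$ with a slope $P_i$. Each step multiplies $\dt{\,\cdot\,}$ by at least $1-C_0\kappa\ge1-\sqrt\kappa$.

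\emph{Step 3: the loss of determinant.} The largest cubes of $\mathcal T$ form generation $0$. The successors of a cube $Q$ of one generation are the maximal $Q'\in\mathcal T$ with $Q'\subset Q$ and $\dt{P_{Q'}}<(1-\sqrt\kappa)\dt{P_Q}$. They form the next generation. By maximality, $\dt{P_{Q'}}\ge(1-2\sqrt\kappa)\dt{P_Q}$.

Flatness on $B_{Q'}$ and Chebyshev's inequality show that, on at least half of $Q'$,
$$
\dt{DU}\le(1+C\kappa)\dt{P_{Q'}}\le(1-\tfrac12\sqrt\kappa)\dt{P_Q},
$$
and therefore $|(DU)P_Q^{-1}-I|\ge\frac12\sqrt\kappa$ there. By flatness on $B_Q$, the successors of $Q$ have total measure at most $C\kappa|Q|$. Thus generation $m$ has measure at most $(C\kappa)^m|B|$.

If $m$ is the last generation with a cube $Q\supset Q_i$, then $\dt{P_i}\ge(1-2\sqrt\kappa)^{m+2}\dt P$. The balls $\hB^i$ associated with one such $Q$ are disjoint subsets of $B_Q$. Put $q=\kappa^{-1/2}$, so that $(1-2\sqrt\kappa)^{-q}\le e^4$. With $w_i=|B^i|/|B|$ and $X_i=\dt{P_i}/\dt P$, we get for small $\kappa_1$
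$$
\sum_iw_iX_i^{-q}\le C\sum_{m\ge0}e^{4m}(C\kappa)^m\le C.
$$
Since $p\ge q$ and $\sum w_i\le1$, H\"older's inequality and \eqref{sel} give
$$
\Big(\sum_iw_iX_i^p\Big)^{1/p}\ge C^{-1/q}\Big(\sum_iw_i\Big)^{1/p+1/q}\ge(c\,t^n)^{2/q}e^{-4j/q}.
$$
As $d_i^\alpha\ge(c\,e^jd)^\alpha$ and $\alpha\ge4/q$, this implies \eqref{des}.
\end{proof}

\section{Bi-Lipschitz rearrangement of the coefficients}\label{sec5}

For an open set $O$, let $\D_K(O)$ be the set of smooth diffeomorphisms $g$ of $\R^n$ which equal the identity outside a compact subset of $O$ and satisfy $|Dg|,|D(g^{-1})|\le K$. Composing such maps with disjoint supports does not increase $K$.

A bi-Lipschitz version of part (a) below was proved in the plane by Basu, Sidoravicius and Sly \cite{BSS}; see also \cite{FK}. As in \cite{BSS} we iterate a small expansion, which we construct differently.

\begin{lem}\label{lemrea}
Let $\beta\in(0,1)$.
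\begin{enumerate}
\item[(a)] There is $K=K(n,\beta)$ such that, for every ball $B$ and every measurable $E\subset B$ with $|E|\ge\beta|B|$, some $g\in\D_K(B)$ satisfies $|B\setminus g^{-1}(E)|\le\beta|B|$.
\item[(b)] Let $G_1,G_2$ be disjoint open subsets of a bounded connected open set $O$. There is $K=K(O,G_1,G_2,\beta)$ such that, for all measurable $E_1,E_2\subset O$ with $|E_j|\ge\beta$, some $g\in\D_K(O)$ satisfies $|G_j\setminus g^{-1}(E_j)|\le\beta$ for $j=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $|B|=1$ and $\beta\le|E|\le1-\beta$. By \cite{Bo} there is $v\in H^1_0(B,\R^n)$ with $\dv v=\chi_E-|E|$ and $\|Dv\|_{L^2}\le C$. Then $\int_E\dv v\ge\beta^2$. The Lipschitz truncation \cite{AF} gives $v_\lambda\in W_0^{1,\infty}$ with $|Dv_\lambda|\le C\lambda$ and $|\{v_\lambda\ne v\}|\le C\lambda^{-2}$, so that $\|Dv-Dv_\lambda\|_{L^1}\le C/\lambda$. Fix $\lambda=\lambda(n,\beta)$ large, shrink the support slightly, mollify and normalize. We obtain $\tilde v\in C_c^\infty(B,\R^n)$ with $|D\tilde v|\le1$ and $\int_E\dv\tilde v\ge c(n,\beta)$.

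For $s\le\frac12$ the map $h(x)=x+s\tilde v(x)$ lies in $\D_2(B)$, and $|h(E)|\ge|E|+c(n,\beta)s-Cs^2$. A suitable $s$ increases the measure by a fixed amount. After a number of steps bounded in terms of $n$ and $\beta$, the measure exceeds $1-\beta$. Let $g$ be the inverse of the composition.

(b) Fix finitely many disjoint balls in $O$, each of measure at most $\beta/4$, which cover $O$ up to measure $\beta/4$. Among them there are two different balls $O_1,O_2$ with $|E_j\cap O_j|\ge\beta|O_j|/(2|O|)$.

For each ordered pair of different balls we fix in advance a diffeomorphism $g_0$, compactly supported in $O$, with $|G_j\setminus g_0^{-1}(O_j)|\le\beta/2$. To construct it, cover $G_j$ up to measure $\beta/2$ by finitely many disjoint closed balls contained in $G_j$. Since $n\ge2$ and $O$ is connected, a compactly supported diffeomorphism sends the centers of these balls into $O_j$, for $j=1,2$ simultaneously. Precede it by radial maps which shrink the balls close enough to their centers.

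Only finitely many $g_0$ occur. Apply (a) in $O_1$ and $O_2$ with a sufficiently small parameter to get $g_1,g_2$, and take $g=g_1\circ g_2\circ g_0$.
\end{proof}

We can now turn one oscillating ball into an amplifier, without touching a prescribed smaller ball.

\begin{lem}\label{lemsur}
For $\eps>0$ and $\kappa\le\kappa_1$ there are $\mu(\eps)>0$, independent of $\kappa$, and $\ell_0(\eps,\kappa)$ with the following property. Let $\ell\ge\ell_0$, $|y|\le\frac12$, $B=B(z,r)$ and $B'=B(z+ry,2^{-\ell}r)$. Suppose that $\omega_A(B'')>\eps$ for some ball $B''\subset B$ of radius at least $2^{-\ell/2}r$.

Then there is $g\in\D_K(B\setminus\overline{B'})$, with $K=K(n,\nu,L,\eps,\kappa,\ell,y)$, such that the following holds for every coefficient $\tA$ with $\tA=A\circ g$ on $B\setminus B'$ and $\omega_{\tA}(B')\le\eta(\kappa)$.
\begin{enumerate}
\item[(a)] $\omega_{\tA}(B)\le\eta(\kappa)$.
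\item[(b)] A solution for $\tA$ which is $\kappa$-flat on $B$ with slope $P$ is $\kappa$-flat on $B'$ with a slope $P'$ such that $\dt{P'}\ge e^{\mu(\eps)\ell}\dt P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=B_1$ and $\eta=\eta(\kappa)$. Take $\mu_*$, $\eta_*$ and the list of Lemma~\ref{lemamp} for $\eps/2$. Fix $t_1\le\eta/2$ with $16Lt_1^n\le\min\{\eta,\eta_*\}$. Let $\sigma>0$ be small, depending on $\eps$ and $\kappa$ but not on $\ell$.

The inequality $|A(x)-A(\tilde x)|\ge\eps/2$ holds on at least a fraction $\eps/(4L)$ of $B''\times B''$. Using a finite $\sigma$-net in the compact set of pairs at distance at least $\eps/2$, we find $a_1,a_2\in\M$ with $|a_1-a_2|\ge\eps/2$ such that the sets $B''\cap\{|A-a_j|\le\sigma\}$ have measure at least $c(\eps,\sigma)|B''|$. Since $|B'|\le2^{-n\ell/2}|B''|$, for large $\ell$ their parts $E_j$ in $O=B\setminus\overline{B'}$ have at least half of that measure.

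Let $(E,\varrho)$ be the pair for $a=a_1$, $b=a_2$. Let $J$ be the largest integer with $t_1^2\varrho^J\ge2^{-\ell}$. Then $J\ge1$ for large $\ell$, and
$$
B'=t_2B(y,t_1\varrho^J)\qquad\text{with }\varrho t_1<t_2\le t_1.
$$
Set $G_2=y+t_1\Sigma_J$, $G_1=O\setminus\overline{G_2}$ and $\ba=a_1+(a_2-a_1)\chi_{G_2}$. Lemma~\ref{lemrea}(b) gives $g\in\D_K(O)$, with $K$ as stated, such that $|A\circ g-\ba|\le\sigma$ on $O$ outside a set of measure $\sigma|B'|$. Hence
\begin{equation}\label{close}
\int_{G\setminus B'}|\tA-\ba|\,dx\le(1+2L)\sigma|G|\qquad\text{for all balls }G\text{ with }B'\subset G\subset B .
\end{equation}
In particular $\|\tA-a_1\|_{1,B}\le(1+2L)\sigma+2Lt_1^n\le\eta/2$, which proves (a).

A solution as in (b) is $\kappa_0$-flat on $B(y,\frac12)$. We pass to $B'$ in three steps. In each of them, \eqref{close} supplies the required closeness outside $B'$ if $\sigma$ is small.

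First, the bound on $|\Sigma_J|$ and the choice of $t_1$ give $\omega_{\tA}(y,t_1)\le\eta(\kappa_0)$. So Corollary~\ref{cortr}, with $\kappa_0$ and $t=2t_1$, gives $\kappa_0$-flatness on $B(y,t_1)$. Second, $B'$ occupies at most a fraction $t_1^n$ of each $B(y,t_1\varrho^m)$, $m<J$. So Lemma~\ref{lemamp} gives $\kappa_0$-flatness on $B(y,t_1\varrho^J)$. Third, Corollary~\ref{cortr}, with $\kappa$ and $t=t_2$, gives $\kappa$-flatness on $B'$. Altogether
$$
\dt{P'}\ge\tfrac12c_0^2\varrho^{-\mu_*J}\dt P\ge\tfrac12c_0^2(\varrho t_1^2)^{\mu_*}2^{\mu_*\ell}\dt P .
$$
This proves (b) with $\mu(\eps)=\mu_*/2$ when $\ell$ is large.
\end{proof}

\section{Growth of the gradient and necessity of the conditions}\label{sec6}

Let $\omega$ be either $\omega_A$ or $\omega'_b$, and suppose that \eqref{expo} fails for some $\eps$, some exponent $\gamma_0$ and some bounded set. Put $\gamma=2\gamma_0$. For a ball $B=B(z,r)$ of dyadic radius and an integer $k$, set
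$$
S(B,k)=\{x\in\tfrac12B\colon\ N_\eps(x,r)\ge k\},\qquad d(B,k)=|S(B,k)|/|\tfrac12B|.
$$
There is a point $x_\infty$ such that every neighborhood of $x_\infty$ contains, for arbitrarily large $k$, a ball with
\begin{equation}\label{fail}
d(B,k)>e^{-\gamma k}.
\end{equation}
Otherwise, by compactness, the averages in \eqref{expo} with exponent $\gamma_0$ would be bounded for all small $r$, and hence for all dyadic $r$.

For a given pair $(B,k)$, inequality \eqref{fail} persists if $N_\eps$ counts only the scales $s\ge r_*$, with a small dyadic $r_*$. In the next two lemmas $N_\eps$ is truncated in this way, and no constant depends on $r_*$.

We shall use the following observation. Let $S\subset\frac12B$ have density $d$ in $\frac12B$, and let $\rho<1$. A maximal $\rho r/2$-separated subset of $\frac12B$ has at most $(4/\rho)^n$ points. So one of these points is the center of a ball $B'$ of radius $\rho r$ with
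\begin{equation}\label{dense}
|S\cap\tfrac12B'|\ge4^{-n}d\,|\tfrac12B'|.
\end{equation}
For each $\rho$ we use one such net, rescaled to $B$. Then $B'$ has finitely many possible positions relative to $B$.

\begin{lem}\label{lemA}
Let $\omega=\omega_A$. There are $\kappa\le\kappa_1$, $\lambda>0$, $p>2$ and $K$, depending only on $n,\nu,L,\eps,\gamma$, with the following property. If $d=d(B,k)>0$, then there is $g\in\D_K(B)$ such that $\omega_{A\circ g}(B)\le\eta(\kappa)$, and every solution for $A\circ g$ which is $\kappa$-flat on $B$ with slope $P$ satisfies
\begin{equation}\label{growA}
\|DU\|_{p,\frac34B}\ge\tfrac12e^{\lambda k}d^\alpha\dt P,\qquad\alpha=\lambda/(2\gamma).
\end{equation}
\end{lem}

\begin{proof}
We choose the constants in the following order. Let $\lambda=\min\{\mu(\eps)/2,\gamma\}$, $\kappa=\min\{\kappa_1,\alpha^2/16\}$ and $\eta=\eta(\kappa)$. Fix a dyadic $t\le\eta$, and set
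$$
\delta=4^{-n}\min\{\eps,\eta t^{2n/\theta}\},\qquad\delta'=t^{4n}\delta,\qquad\Lambda=c_0^{-1}(c_3t^n)^{-\alpha}.
$$
Take an integer $\ell\ge\max\{2,\ell_0(\eps,\kappa),\ell_0(\delta',\kappa)\}$ such that $e^{\mu(\eps)\ell}$ and $e^{\mu(\delta')\ell}$ are at least $2\cdot4^n\Lambda$. Let $p=\max\{\kappa^{-1/2},2n\ell\}$. Finally, $K$ is the largest of the finitely many constants arising below from Lemmas~\ref{lemrea} and~\ref{lemsur}.

We argue by induction on the radius $r$ of $B$. We prove in addition that \emph{\eqref{growA} holds with an extra factor $\Lambda$ on the right if $k\ge1$ and $\omega_A(B)>\delta'$.}

Suppose first that $k\le0$, which is necessarily the case when $r\le r_*$. For some $a\in\M$ the set $B\cap\{|A-a|\le\eta/4\}$ has measure at least $c(\eta)|B|$. Lemma~\ref{lemrea}(a) gives $g$ with $\omega_{A\circ g}(B)\le\eta$. Flatness implies $\|DU\|_{2,\frac34B}\ge\frac12|P|$, so \eqref{growA} holds. From now on $k\ge1$ and $S=S(B,k)$.

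\emph{Case 1: $\omega_A(B)>\delta'$.} Suppose that $\omega_A(x,s)>\eps$ for some $x\in\frac12B$ and some dyadic $s\in[2^{-\ell}r,r)$. Choose $B'$ of radius $2^{-2\ell}r$ by \eqref{dense}, set $k'=k-2\ell$, and apply Lemma~\ref{lemsur} with $\eps$, $2\ell$ and $B''=B(x,s)$. If there are no such $x$ and $s$, choose $B'$ of radius $2^{-\ell}r$, set $k'=k$, and apply Lemma~\ref{lemsur} with $\delta'$, $\ell$ and $B''=B$.

In both situations $d(B',k')\ge4^{-n}d$. Let $g$ be the map of Lemma~\ref{lemsur} outside $B'$, and the map given by the induction for $(B',k')$ inside $B'$. Then $g\in\D_K(B)$ and $\omega_{A\circ g}(B)\le\eta$. The solution is $\kappa$-flat on $B'$, and the choice of $\lambda$ and $\ell$ gives $e^{\lambda k'}\dt{P'}\ge2\cdot4^n\Lambda e^{\lambda k}\dt P$. Since $\alpha\le1$,
$$
\|DU\|_{p,\frac34B}\ge2^{-2n\ell/p}\|DU\|_{p,\frac34B'}\ge\tfrac14e^{\lambda k'}(4^{-n}d)^\alpha\dt{P'}\ge\tfrac12\Lambda e^{\lambda k}d^\alpha\dt P.
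$$

\emph{Case 2: $\omega_A(B)\le\delta'$.} For $x\in S$, let $r(x)$ be the largest dyadic $s<r$ with $\omega_A(x,s)>\delta$. It exists and is at least $r_*$, because $k\ge1$. By \eqref{mono}, $r(x)\le t^2r$ and $\omega_A(x,s)\le4^n\delta\le\eta$ for $r(x)/t\le s\le r/2$. Let $B^i=B(x_i,r_i)$ be the balls of Lemma~\ref{lemdes}.

Let $x\in S\cap\frac12B^i$ and let $s\in[r_i,r)$ be dyadic. Then $B(x,s)\subset B(x_i,2s)$ if $2s<r$, and $B(x,s)\subset B$ if $2s=r$. So $\omega_A(x,s)\le4^n\delta\le\eps$. Consequently $N_\eps(x,r_i)\ge k$, and $d(B^i,k)\ge d_i$.

Define $g$ on each $B^i$ by the induction for $(B^i,k)$, and as the identity elsewhere. Then $\omega_{A\circ g}(B)\le\delta'+4Lt^n\le\eta$. By Lemma~\ref{lemdes}, $U$ is $\kappa$-flat on $\hB^i$ with slope $P_i$. We have $A\circ g=A$ on $\hB^i\setminus B^i$, $\omega_A(\hB^i)\le\delta$ and $\omega_{A\circ g}(B^i)\le\eta$. So Corollary~\ref{cortr} shows that $U$ is $\kappa$-flat on $B^i$, with a slope $P_i'$ such that $\dt{P_i'}\ge c_0\dt{P_i}$. As $\omega_A(B^i)>\delta'$, the extra factor $\Lambda$ is available in $B^i$. By \eqref{des},
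$$
\|DU\|_{p,\frac34B}\ge\tfrac12\Lambda c_0e^{\lambda k}\Big(\sum_i\frac{|B^i|}{|B|}\big(d_i^\alpha\dt{P_i}\big)^p\Big)^{1/p}\ge\tfrac12e^{\lambda k}d^\alpha\dt P.\qedhere
$$
\end{proof}

When the layers must be preserved, each material has to stay at its own height, and one oscillating ball gives only a small gain. This is compensated by the fact that the constant in \eqref{des} can be made close to $1$.

\begin{lem}\label{lemB}
Let $\omega=\omega'_b$, $|b|\le\frac12$ and $0<\sigma\le\sigma_0(n)$. There are $\kappa$, $\lambda>0$, $\ell$, $p>2$ and $K$, depending only on $n,\sigma,\eps,\gamma$, with the following property. If $d=d(B,k)>0$, then there are $g_1,g_2\in\D_K(B)$ which preserve the coordinate $x_n$, equal the identity near $x_\infty$, and are such that
$$
\tA=I+\sigma|b\circ g_1-b\circ g_2|\,e_1\otimes e_1
$$
satisfies $\omega_{\tA}(B)\le\eta(\kappa)$. Every solution for $\tA$ which is $\kappa$-flat on $B$ with slope $P$ satisfies
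\begin{equation}\label{growB}
\|DU\|_{p,\frac34B}\ge\tfrac12e^{\lambda(k-\ell)}d^\alpha\dt P,\qquad\alpha=\lambda/(2\gamma).
\end{equation}
\end{lem}

\begin{proof}
Here $\nu=1$ and $L=2$. Fix an integer $J\ge(n+2)/\theta$. For a small dyadic $\kappa$, to be chosen last, put
$$
t=\kappa^J,\quad\ell=\log_2(t^{-2}\kappa^{-2}),\quad\alpha=4\sqrt\kappa,\quad\lambda=2\gamma\alpha,\quad p=\kappa^{-1/2}.
$$
We use induction on $r$, and prove in addition that $|\{\tA\ne I\}|\le(20nt)^n|B|$. This implies the bound on $\omega_{\tA}(B)$. If $k\le\ell$, take both maps to be the identity.

Let $k>\ell$ and $S=S(B,k)$. For $x\in S$, let $r(x)$ be the largest dyadic $s\in[r_*,t^2r]$ with $\omega'_b(x,s)>2^{-n}\eps$. Apply Lemma~\ref{lemdes} with $A=I$ to get balls $B^i=B(x_i,r_i)$. By \eqref{mono}, $\omega'_b(x,s)\le\eps$ for $x\in\frac12B^i$ and dyadic $s\in[r_i,t^2r)$. So \eqref{dense} gives a ball $B'$ of radius $\kappa^2r_i$, centered at some $y\in\frac12B^i$, with $d(B',k-\ell)\ge4^{-n}d_i$. We describe the maps in $20nB^i$, rescaling $B^i$ to $B_1$.

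Test the definition of $\omega'_b(B_1)$ with $\bar b(x_n)=\fint_{|x'|<1}b(x',x_n)\,dx'$. This gives a vector $h$ with $h_n=0$, $|h|<2$ and $\int_{B_1}|b(x+h)-b(x)|\,dx\ge c\eps$. Let $\tau(x_n)$ be the distance from $x_n$ to the set $\{y_n,(x_\infty)_n\}$, and let $\rho$ be a small multiple of $\eps$. Take smooth functions $\zeta_1,\zeta_2$ of $x_n$, with values in $[0,1]$ and $|\zeta_j'|\le C/\rho$, such that
$$
\zeta_2=0\text{ if }\tau\le2\rho,\quad\zeta_2=1\text{ if }\tau\ge3\rho,\qquad\zeta_1=0\text{ if }\tau\le3\rho,\quad\zeta_1=1\text{ if }\tau\ge4\rho.
$$
Take cut-off functions $\psi_1\in C_c^\infty(B_4)$, equal to $1$ on $B_3$, and $\psi_2\in C_c^\infty(B_{20n})$, equal to $1$ on $B_{10n+4}$. Let $f_1$ and $f_2$ be the time-one flows of $\psi_1\zeta_1h$ and $-10n\psi_2\zeta_2e_1$. Their bi-Lipschitz constants depend only on $n$ and $\eps$. They fix a neighborhood of $x_\infty$, and a neighborhood of $\overline{B'}$ when $\kappa^2\le\rho$.

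Set $g_1=f_1\circ f_2$ and $g_2=f_2$ outside $B'$. Inside $B'$, use the maps given by the induction for $(B',k-\ell)$. Outside the balls $20nB^i$ both maps are the identity, which gives the bound on $|\{\tA\ne I\}|$.

The function $\beta=|b\circ f_1-b|\circ f_2$ is the translate of $|b\circ f_1-b|$ by $10ne_1$. So $0\le\beta\le1$, $\beta$ is supported in $B(10ne_1,4)$, and $\int\beta\ge c\eps-C\rho\ge c\eps/2$. The corrector of $\ba=I+\sigma\beta\,e_1\otimes e_1$ is $W=(x_1+\varphi_1,x_2,\dots,x_n)$, where $\|D\varphi_1\|_{L^2}\le\sigma\|\beta\|_{L^2}$. In particular $\int\beta|D\varphi_1|\le\sigma\int\beta$. The fundamental solution of the Laplacian satisfies $c\le-D_{11}\Gamma(y-x)\le C$ on the support of $\beta$. Therefore $T=DW(y)$ satisfies
$$
\det T=1-\sigma\int D_{11}\Gamma(y-x)\,\beta\,(1+D_1\varphi_1)\,dx\ge1+\sigma(c-C\sigma)\int\beta\ge1+c\sigma\eps .
$$
Also $|T^{-1}|\le C$ and $|DW-T|\le C\kappa^2$ on $B'$.

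By Lemma~\ref{lemdes}, $U$ is $\kappa$-flat on $\hB^i$ with slope $P_i$. Apply Lemma~\ref{lempas} with $20nB^i$ in the role of $B_1$ and $\hB^i$ in the role of $B_{2R}$. In $\hB^i$, the coefficients $\tA$ and $\ba$ differ only on a subset of $B'$ of measure at most $Ct^n$. So the right-hand side of \eqref{pas} is at most $Ct^\theta\le C\kappa^{n+2}$. It follows that $U$ is $C\kappa^2$-flat, hence $\kappa$-flat, on $B'$ with slope $TQP_i$. For small $\kappa$ we have $\dt{TQ}\ge G$, where $G=G(n,\sigma,\eps)>1$.

The induction hypothesis in the balls $B'$ and \eqref{des} now give
$$
\|DU\|_{p,\frac34B}\ge\Big[G\,\kappa^{2n/p}(4^{-n}c_3t^n)^\alpha e^{-\lambda\ell}\Big]\tfrac12e^{\lambda(k-\ell)}d^\alpha\dt P .
$$
The bracket equals $G\exp\big(-O(\sqrt\kappa\log(1/\kappa))\big)$, which exceeds $1$ for small $\kappa$.
\end{proof}

We shall contradict the following standard consequence of $L^p$-solvability.

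\begin{lem}\label{lemloc}
Let $p>2$ and let $G\subset\Omega$ be open. Suppose that $F\in L^p(\Omega)$ implies $Du\in L^p(G)$ in \eqref{dir}. If $B\subset G$, $v\in H^1(B)$ and $\dv(ADv)=\dv F$ in $B$, then
$$
\|Dv\|_{p,\frac34B}\le C\big(\|Dv\|_{2,B}+\|F\|_{p,B}\big),
$$
with $C$ independent of $B$, $v$ and $F$.
\end{lem}

\begin{proof}
By the closed graph theorem and interpolation, $F\mapsto Du$ is bounded from $L^s(\Omega)$ to $L^s(G)$ for $2\le s\le p$. Let $\frac34\le t'<t\le1$, let $\zeta\in C_c^\infty(tB)$ equal $1$ on $t'B$, and suppose $\int_{tB}v=0$. Then
$$
\dv(AD(\zeta v))=\dv(\zeta F+vAD\zeta)+(ADv-F)\cdot D\zeta.
$$
The last term has mean zero. If $Dv\in L^s(tB)$, it is therefore the divergence of a field in $W_0^{1,s}(tB)$ with the natural bound \cite{Bo}. The Sobolev--Poincar\'e inequality gives
$$
\|Dv\|_{\tilde s,t'B}\le C(\|Dv\|_{s,tB}+\|F\|_{p,B})
$$
whenever $s\le\tilde s\le p$ and $1/s-1/\tilde s\le1/(2n)$. Finitely many such steps prove the lemma.
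\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} in Theorem~\ref{thmA}]
Suppose that (i) fails. For a ball $B$ and a coefficient $\tA$, let $U$ be the solution with $U=x$ on $\partial B$. The energy estimate gives $\|DU\|_{2,B}\le C$ and $\|DU-I\|_{2,B}\le C\omega_{\tA}(B)^{1/2}$. So $U$ is $\kappa$-flat with slope $I$ if $\omega_{\tA}(B)\le\eta(\kappa)$.

Under \eqref{fail}, the right-hand side of \eqref{growA} is at least $\frac12e^{\lambda k/2}$. Hence, given $j$ and a ball $O_j$ centered at $x_\infty$, there are a ball $B^j\subset O_j$ and $h_j\in\D_K(B^j)$ such that this solution for $A\circ h_j$ satisfies
\begin{equation}\label{big}
\|DU\|_{p,\frac34B^j}>j .
\end{equation}
The solution depends continuously in $H^1$ on the coefficient, with respect to convergence in measure. By Fatou's lemma there is $m_j>0$ such that \eqref{big} survives every change of the coefficient on a set of measure at most $m_j$.

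Let $V_j\Subset O_j$ be a ball centered at $y_j=h_j^{-1}(x_\infty)$ with $|V_j|\le\min\{m_j,1/j\}$. We modify $h_j$ inside $V_j$ so that it becomes a translation near $y_j$. By the polar decomposition, the inverse of its differential at $y_j$ is $e^Xe^Y$ with $|X|,|Y|\le C(n,K)$. Precompose $h_j$ with the time-one flows of $X(x-y_j)$ and $Y(x-y_j)$, cut off in $V_j$. The differential at $y_j$ becomes $I$. Gluing the result to its tangent translation at a much smaller scale is then a small change in $C^1$. We obtain $\tilde h_j\in\D_{K'}(O_j)$, with $K'=K'(n,K)$, which translates a ball contained in $V_j$ onto a ball centered at $x_\infty$. We take the latter ball as $O_{j+1}$ and continue.

Let $g^j=\tilde h_j\circ\dots\circ\tilde h_1$, with $g^0$ the identity. By induction, $g^j$ is a translation on the ball $(g^j)^{-1}(O_{j+1})$, and $g^{j+1}=g^j$ outside this ball. So every $g^j$ belongs to $\D_{K'}(O_1)$. These balls decrease to a point $y_\infty$. Thus $g=\lim g^j$ is bi-Lipschitz, smooth off $y_\infty$, and the identity outside $O_1$.

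On the translate $(g^{j-1})^{-1}(B^j)$ of $B^j$, the coefficient $A\circ g$ agrees with the translate of $A\circ h_j$, except on a set of measure at most $m_j$. So \eqref{big} holds for $A\circ g$ on a sequence of balls contained in $O_1$. By Lemma~\ref{lemloc} with $G=O_1$ and $\Omega=2O_1$, $A\circ g$ is not a Calder\'on--Zygmund coefficient.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem~\ref{thmB}]
Normalize $|b|\le\frac12$ and use Lemma~\ref{lemB} to obtain \eqref{big}. The two maps of step $j$ are already the identity near $x_\infty$. Choose $O_{j+1}\subset\frac12O_j$ inside that neighborhood, with $|O_{j+1}|\le m_j$. Maps from different steps then have disjoint supports, and they combine into two layer-preserving bi-Lipschitz maps $g_1,g_2$. Lemma~\ref{lemloc} applies as before.
\end{proof}

\section{Weighted gradient estimates and sufficiency of the conditions}\label{sec7}

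Let $\Omega$ be as in Theorem~\ref{thmC}. The constants, including $\theta$, may now depend on $K_\Omega$. We call $u\in H^1_0(\Omega)$, extended by zero, a \emph{solution in $G$} if $\dv(ADu)=0$ in $\Omega\cap G$. By the density assumption, the higher integrability estimate behind \eqref{comp} holds for such solutions up to the boundary \cite{Gi}.

We also use the Lipschitz estimate for laminates \cite{CKV,LN,DK1,BW2}. Let $v$ solve $\dv(\bar a(y\cdot e)Dv)=0$ in $B\cap\{y\cdot e>h\}$, with $v\in H^1(B)$ vanishing on the rest of $B$. Then $\|Dv\|_{L^\infty(\frac12B)}\le C\|Dv\|_{2,B}$. The next lemma is a form of the comparison used in \cite{BW2,BP}.

\begin{lem}\label{lemapp}
Let $u$ be a solution in $B=B(x,r)$ and let $\Theta(x,r)\le\delta\le\frac1{24}$. There is $v$ with
$$
\|Dv\|_{L^\infty(\frac14B)}\le C\|Du\|_{2,B},\qquad\|D(u-v)\|_{2,\frac14B}\le C\delta^\theta\|Du\|_{2,B}.
$$
\end{lem}

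\begin{proof}
Take $e,h,\bar a$ admissible for $2\delta$. Let $\zeta$ be a function of $y\cdot e$ which is $0$ below $h+2\delta r$, is $1$ above $h+4\delta r$, and is affine in between. In $B$, the function $(1-\zeta)u$ is supported in a strip of width $6\delta r$. The Poincar\'e inequality in the direction $e$ and higher integrability give
$$
\|D((1-\zeta)u)\|_{2,\frac12B}+\|(A-\bar a)Du\|_{2,\frac12B}\le C\delta^\theta\|Du\|_{2,B}.
$$
Let $v$ solve the equation with coefficient $\bar a$ in $\frac12B\cap\{y\cdot e>h+2\delta r\}$, with the boundary values of $\zeta u$, and extend it by zero. The energy estimate bounds $D(v-\zeta u)$ by the left-hand side above. The Lipschitz estimate bounds $Dv$.
\end{proof}

\begin{lem}\label{lemrh}
For every $q>2$ there are $\delta,\gamma>0$ with the following property. Suppose that \eqref{expo} holds for $\omega=\Theta$, $\eps=\delta$, this $\gamma$ and $G=\R^n$. Then
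$$
\|Du\|_{q,B}\le C\|Du\|_{2,2B}
$$
for all balls of radius at most $\operatorname{diam}\Omega$ and all solutions in $2B$. Here $C$ depends also on $q$, $\operatorname{diam}\Omega$ and the supremum in \eqref{expo}.
\end{lem}

\begin{proof}
Fix a power of two $m\ge8\sqrt n$. For a dyadic cube $Q$ of side $l(Q)$, put $Q^*=4mQ$ and $E(Q)=\|Du\|_{2,Q^*}$. By covering, it suffices to prove $\|Du\|_{q,Q_0}\le CE(Q_0)$ when $2ml(Q_0)\le1$ and $u$ is a solution in $Q_0^*$. Call $Q$ \emph{good} if $\Theta(x,ml(Q))\le\delta$ for some $x\in Q$.

Let the successors of $Q$ be the maximal dyadic $Q'\subset Q$ with $E(Q')>\Lambda E(Q)$. They satisfy $E(Q')\le2^{n/2}\Lambda E(Q)$. If $\Lambda$ is large, they also satisfy $Q'^*\subset2Q$. If moreover $Q$ is good and $v$ is given by Lemma~\ref{lemapp}, then $\|D(u-v)\|_{2,Q'^*}\ge E(Q)$ for a large $\Lambda$ independent of $\delta$. Fix such a $\Lambda$. By the weak type inequality for the maximal function, the successors of a good cube have total measure at most $C\delta^{2\theta}|Q|$.

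Choose $\gamma$ with $e^{-\gamma/2}(2^{n/2}\Lambda)^q=\frac12$, and then $\delta$ with $C\delta^{2\theta}\le e^{-\gamma}$. Let $S_j$ be the union of the $j$-th generation of successors of $Q_0$. For $x\in S_j$, let $n_j(x)$ be the number of good cubes containing $x$ in the generations $0,\dots,j-1$. By induction, $\int_{S_j}e^{\gamma n_j}\le|Q_0|$. Also $j-n_j(x)\le N_\delta(x,2ml(Q_0))$. The Cauchy--Schwarz inequality and \eqref{expo} give
$$
e^{\gamma j/2}|S_j|\le\Big(\int_{S_j}e^{\gamma n_j}\Big)^{1/2}\Big(\int_{S_j}e^{\gamma(j-n_j)}\Big)^{1/2}\le C|Q_0|.
$$
Almost everywhere on $S_j\setminus S_{j+1}$ we have $|Du|\le(2^{n/2}\Lambda)^{j+1}E(Q_0)$. Summing over $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We use the weighted version of Shen's theorem \cite{Sh} due to Auscher and Martell \cite[Theorem 3.14]{AM}. Let $1\le s<q$, let $T$ be a bounded linear operator on $L^s(\R^n)$, and suppose that
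\begin{equation}\label{shen}
\|TF\|_{q,B}\le C\|TF\|_{s,2B}
\end{equation}
for all balls $B$ and all bounded, compactly supported $F$ vanishing on $4B$. Then $T$ is bounded on $L^p(w)$ for $s<p<q$ and $w\in A_{p/s}\cap RH_{(q/p)'}$, where $RH$ denotes the reverse H\"older class.

Given $w\in A_p$, the self-improving properties of weights provide $s\in(1,\min\{2,p\})$ and $q>\max\{p,s'\}$, depending on $n,p,[w]_p$, with $w\in A_{p/s}\cap RH_{(q/p)'}$. Take $\delta,\gamma$ from Lemma~\ref{lemrh}, and let $TF=Du$.

Lemma~\ref{lemrh} gives \eqref{shen} with exponent $2$ on the right. Balls of radius larger than $\operatorname{diam}\Omega$ cause no difficulty, since for them $TF=0$ on $B$. The same holds for $T^*$, which corresponds to the transposed coefficient. So $T^*$ is bounded on $L^{s'}$, and $T$ is bounded on $L^s$. A weak reverse H\"older inequality valid on all sub-balls remains true with any smaller exponent on the right. Hence \eqref{shen} holds with our $s$, and \eqref{est} follows for bounded $F$. The general case is obtained by truncation.
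\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
If (i) holds, then $A\circ g$ is essentially VMO by Remark~\ref{remess}. In a bounded $C^1$ domain, $\Theta(x,r)\le\omega_{A\circ g}(x,r)+o(1)$ uniformly as $r\to0$, and $\Theta=0$ on balls which miss $\Omega$. So Theorem~\ref{thmC} gives (ii). Clearly (ii) implies (iii).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmB}]
Assume (i) and let $A=\Phi(b\circ g_1,\dots,b\circ g_m)$. Since $\Phi$ is uniformly continuous on bounded sets, for each $\eps>0$ there is $\eps'>0$ such that $\omega'_A(B)>\eps$ implies $\omega'_{b\circ g_j}(B)>\eps'$ for some $j$. By Remark~\ref{remess} and H\"older's inequality, $\omega'_A$ is essentially vanishing.

Given a ball $\Omega$, take $a\in\M$ and a cut-off function $\zeta\in C_c^\infty(2\Omega)$ equal to $1$ on $\Omega$. For the coefficient $\zeta A+(1-\zeta)a$ in the domain $3\Omega$ we have $\Theta(x,r)\le C\omega'_A(x,r)+C_\Omega r$. Here the approximating function of $x_n$ is projected onto the convex set $\M$. So Theorem~\ref{thmC} applies to this coefficient for every $p$. Lemma~\ref{lemloc} then shows that the solution of \eqref{dir} with $F\in L^p(\Omega)$ has $Du\in L^p_{\mathrm{loc}}(\Omega)$.
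\end{proof}

\end{document}
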